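\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial_\alpha}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title[Rough global SQG fronts]{Global Solutions of the Surface Quasi-Geostrophic Front Equation with Almost Minimal Regularity and Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

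\begin{document}

\begin{abstract}
We study the contour dynamics equation for a surface quasi-geostrophic (SQG) front that is a graph over $\R$. We prove that the solution is global, and that its slope decays like $t^{-1/2}$ in $C^{1/2}$, if the initial slope is small in $H^{s-1}$ and in $\jb{x}^{-\sigma}H^1$ for some $s>2$ and $\sigma>1/2$. The best earlier result required $s>3$ and one full power of $x$. We also show that the decay estimate is false if $s<2$ or $\sigma\le 1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the long-time behavior of small, rough solutions of the initial value problem
\begin{equation}\label{ivp}
\left\{\begin{aligned}
&\vp_t-\int_\R \Delta_\zeta\vp_x\bigg\{\frac1{|\zeta|}-\frac1{\sqrt{\zeta^2+(\Delta_\zeta\vp)^2}}\bigg\}\diff\zeta=2\log|\partial_x|\vp_x,\\
&\vp(x,0)=\vp_0(x),
\end{aligned}\right.
\end{equation}
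for a real function $\vp(x,t)$ of $x\in\R$ and $t\ge0$. Here $\Delta_\zeta f(x)=f(x+\zeta)-f(x)$, and $\log|\partial_x|$ has symbol $\log|\xi|$. The main result is Theorem~\ref{global}. It gives a global, decaying solution whenever
\begin{equation}\label{hyp}
\|\vp_0'\|_{H^{s-1}}+\|\jb{x}^\sigma\vp_0'\|_{H^1}\ll1,\qquad s>2,\quad \sigma>\tfrac12 .
\end{equation}

Equation \eqref{ivp} comes from the surface quasi-geostrophic (SQG) equation
\[
\Theta_t+u\cdot\nabla\Theta=0,\qquad u=(-\Delta)^{-1/2}\nabla^\perp\Theta,
\]
a model for rotating stratified flow that is also studied as an analog of the three-dimensional Euler equations \cite{CMT}. A front is a solution that is constant on each side of a curve $y=\vp(x,t)$. When the jump is $2\pi$, the curve moves according to \eqref{ivp}; see \cite{HS,HSZ20} for derivations.

If the curve is closed, the solution is called a patch. SQG patches are locally well-posed in Sobolev spaces \cite{Gan}, down to $H^s$ with $s>2$ \cite{GNP} and, by recent work, in $H^2$ \cite{CS}. Periodic fronts were studied in \cite{Rod}. A front over $\R$ differs from these problems because its perturbations can disperse.

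C\'ordoba, G\'omez-Serrano, and Ionescu \cite{CGI} used dispersion to construct global fronts for generalized SQG equations with more singular velocities. Hunter, Shu, and Zhang \cite{HSZ} proved the first global result for \eqref{ivp}, under the assumption that
\begin{equation}\label{oldhyp}
\|\vp_0\|_{H^s}+\|x\vp_0'\|_{H^r}
\end{equation}
is small with $s=1200$ and $r=1$. Ai and Avadanei lowered the regularity to $s>4$ in \cite{AA1}. In \cite{AA2,AA3} they found a null structure, proved local well-posedness for $s>2$, and proved global existence and modified scattering for $s>3$ and $x\vp_0'\in L^2$. To our knowledge, this is the best global result so far.

Condition \eqref{hyp} improves on it in two ways. The regularity drops by a full derivative, to the threshold of the local theory, so the front may have unbounded curvature. The weight drops from $|x|$ to $|x|^{1/2+}$, which is the weight required by Hayashi and Naumkin \cite{HN} for the cubic Schr\"odinger equation. In the scale \eqref{oldhyp}, we obtain every pair with $s>2$, $r\ge0$, and $s+r>3$, so the data of \cite{HSZ,AA1,AA2,AA3} are all included. We also prove that the $H^1$-norm of the slope stays bounded for all time.

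Proposition~\ref{optimal} shows that our decay estimate fails if $s<2$ or $\sigma\le1/2$, even when the weight is placed on every derivative. Among the spaces $\jb{x}^{-\sigma}H^{s-1}$, the only case left undecided for that estimate is therefore $s=2$, $\sigma>1/2$. Two further questions remain open. Scaling suggests that \eqref{oldhyp} should also suffice when $3/2<s\le2$ and $s+r>3$, and our proof does not reach this range. We also do not know whether global existence, without the decay rate, holds for data with no localization.

The proof has three ingredients. First, we describe the front by its tangent angle $\theta$ as a function of arclength. This formulation goes back to \cite{HLS}, and constant-speed parametrizations are the basis of the patch results \cite{Gan,GNP,CS}. The Jacobian that appears in the normal forms of \cite{AA2} is exactly the arclength element. In these variables, the only quasilinear term is a transport term with a Lipschitz velocity.

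Second, we need a weighted estimate. The earlier proofs use the scaling-Galilean vector field $(x+2t)\partial_x+t\partial_t$ introduced in \cite{HSZ}, which costs a full power of $x$. Instead, we compare the solution with a rescaled copy of itself and prove that the difference is H\"older continuous of order $\sigma$ in the scaling parameter. A direct estimate of the difference loses derivatives, because long waves displace short ones. We recover this loss by a normal form, in the sense of Shatah \cite{Sha}, which shows that the displacement grows at most logarithmically in time, uniformly in the frequency.

Third, we bound a weighted $L^\infty_\xi$-norm, or $Z$-norm, as in \cite{CGI,HSZ,IP}. We do this through the mass in a narrow frequency window, a quantity that is central in the work of Ifrim and Tataru \cite{IT}. Its leading flux is odd under reflection, while the four-point correlations of a dispersed wave are almost even. No phase correction or case analysis of resonances is needed.

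Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:reform}, we derive and para-linearize the equation for $\theta$, and Section~\ref{sec:energy} contains the energy estimate and the local theory. Section~\ref{sec:global} states the theorem and reduces it to a bootstrap argument, whose linear, scaling-Galilean, and nonlinear parts occupy Sections~\ref{sec:linear}--\ref{sec:Z}. The appendix shows that the exponents cannot be lowered.

\section{Preliminaries}\label{sec:prelim}

We fix $s>2$ and $\sigma>1/2$, assume without loss of generality that $\sigma<1$, and set
\[
a=s-1>1,\qquad k=1-\sigma\in(0,1/2).
\]
Implicit constants may depend on $s$ and $\sigma$. We write $\jb{x}=(1+x^2)^{1/2}$ and $\|\cdot\|_q=\|\cdot\|_{L^q}$. The spatial variable will mostly be called $\al$.

\subsection{Fourier multipliers}
Let $\hat f(\xi)=\int f(\al)e^{-i\xi\al}\diff\al$ and $D=-i\pa$, and put
\[
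L=\log|D|,\qquad \omega(\xi)=2\xi\log|\xi|,\qquad U(t)=e^{it\omega(D)}.
\]
If $\gamma$ is Euler's constant and $c_\epsilon=2(1-\gamma-\log\epsilon)$, then
\begin{equation}\label{Lform}
\begin{aligned}
2Lf&=\lim_{R\to\infty}\Big[-\int_{|y|<R}\Delta_yf\,\frac{\diff y}{|y|}-2(\gamma+\log R)f\Big],\\
2\pa Lf&=\lim_{\epsilon\to0}\Big[-\int_{|y|>\epsilon}\Delta_yf\,\frac{\sgn y}{y^2}\diff y+c_\epsilon f_\al\Big].
\end{aligned}
\end{equation}
The first formula is checked on the Fourier side, and the second follows by integration by parts.

Fix a smooth even function $\psi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For real $\la>0$, let
\[
P_{\le\la}=\psi(D/\la),\qquad P_\la=P_{\le\la}-P_{\le\la/2},\qquad \tilde P_\la=P_{\le8\la}-P_{\le\la/16}.
\]
We write $f_\la=P_\la f$ and $f_{\le\la}=P_{\le\la}f$, and denote the symbol of $\tilde P_\la$ by $\tilde\psi_\la$. Sums over frequencies run over a geometric progression of ratio $2$, whose choice affects only constants.

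Let $M_n(f_1,\dots,f_j)$ be the multilinear operator with symbol $n(\xi_1,\dots,\xi_j)$, normalized so that $n=1$ gives the product. If $n$ is the Fourier transform of a finite measure, we write $\|n\|_{S^\infty}$ for the total variation of that measure. This is a Banach algebra norm that is invariant under dilation of each variable. Since $M_n$ is a superposition of products of translates, it obeys H\"older's inequality with constant $\|n\|_{S^\infty}$.

\subsection{Finite differences}
For $f\in L^2$, we measure decay by
\[
Y(f)=\sum_\la(1+\la^{1/2})\|f_\la\|_\infty .
\]
Bernstein's inequality gives $\|f\|_{C^{1/2}}\lesssim Y(f)\lesssim\|f\|_{H^r}$ for any $r>1$. Let $\Omega(f,y)=\sup_{|z|\le|y|}\|\Delta_zf\|_\infty$. From $\Omega(f_\la,y)\lesssim\min(1,\la|y|)\|f_\la\|_\infty$ and Minkowski's inequality, we get
\begin{equation}\label{Yprop}
\Omega(f,y)\lesssim\min(1,|y|^{1/2})Y(f),\qquad \int_\R\Omega(f,y)^2\frac{\diff y}{y^2}\lesssim Y(f)^2 .
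\end{equation}
Differences of solutions are measured in the norm of $B^k_{2,\infty}$ (see \cite{BCD}),
\[
\|w\|_B=\|w_{\le1}\|_2+\sup_{\la\ge1}\la^k\|w_\la\|_2\approx\|w\|_2+\sup_{y\neq0}|y|^{-k}\|\Delta_yw\|_2 .
\]
For every $\la>0$, we have
\begin{equation}\label{pieces}
\la\|f_\la\|_\infty+\|\pa f_{\le\la}\|_\infty\lesssim\la^{1/2}Y(f),\qquad
\la\|w_\la\|_2+\|\pa w_{\le\la}\|_2\lesssim\la^{1-k}\|w\|_B .
\end{equation}

\section{Reformulation of the equation}\label{sec:reform}

\subsection{Expansion of the equation}
Given $\vp$ with $\vp_x\in H^a$, define the arclength $\al$, the position $z$, and the tangent angle $\theta$ by
\[
\al=x+\int_{-\infty}^x\big(\sqrt{1+\vp_x^2}-1\big)\diff x',\qquad z(\al,t)=x+i\vp(x,t),\qquad \theta(\al,t)=\arctan\vp_x(x,t).
\]
Then $z_\al=e^{i\theta}$ and $|\al-x|\le\|\vp_x\|_2^2$. For $\|\vp_x\|_\infty\le1$, we have
\begin{equation}\label{equiv}
\|\theta\|_{H^r}\approx\|\vp_x\|_{H^r}\quad(r=1,a),\qquad \|\theta\|_{C^{1/2}}\approx\|\vp_x\|_{C^{1/2}} .
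\end{equation}
Indeed, $\pa=\cos\theta\,\partial_x$ and the standard Moser estimates take care of the integer number of derivatives, and $H^r$ with $0\le r<1$ is invariant under bi-Lipschitz changes of variable.

\begin{proposition}\label{prop:angle}
Let $\vp$ solve \eqref{ivp} with $\vp_x\in C([0,T];H^a)$ and $\|\vp_x\|_\infty$ sufficiently small. Then $\theta$ is bounded in $H^a$, continuous in $H^r$ for $r<a$, and satisfies
\begin{equation}\label{eq}
\theta_t=i\omega(D)\theta+G,\qquad G=v\theta_\al+\Nc(\theta),\qquad v=\int_{-\infty}^\al Q(\theta)\diff\al' .
\end{equation}
Here $Q=Q_2+Q_4+\cdots$ and $\Nc=\Nc_3+\Nc_5+\cdots$, and the term of degree $n$ has the form
\begin{equation}\label{term}
\int_{[0,1]^n}\int_\R\prod_{j=1}^n\Delta_{\tau_jy}\theta\;\frac{\sgn y}{y^2}\diff y\diff\mu_n(\tau),
\end{equation}
where $\mu_n$ is a real measure of total variation at most $C^n$. Moreover, $Q_2=\pa M_m(\theta,\theta)$, where
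\begin{equation}\label{defm}
m(\xi,\eta)=1+\int_0^1\!\!\int_0^1\log|\tau\xi+\tau'\eta|\diff\tau\diff\tau'-\tfrac12q(\xi,\eta),\qquad q(\xi,\eta)=\frac{\omega(\xi)+\omega(\eta)}{\xi+\eta}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf 1.} The integrand in \eqref{ivp} is $|\zeta|^{-1}f\,\Delta_\zeta\vp_x$, where $f=1-(1+(\Delta_\zeta\vp/\zeta)^2)^{-1/2}$ satisfies
\[
|f|\lesssim\jb\zeta^{-1}\|\vp_x\|_{H^1}^2,\qquad |f_x|\lesssim\|\vp_x\|_\infty|\Delta_\zeta\vp_x|/|\zeta| .
\]
Since $a>1$, the integral is continuous in time with values in $H^1$, and its norm is $O(\|\vp_x\|_{H^a}^3)$. The Fourier transform of $L\vp_x$ is integrable. Hence $\vp_t$ is continuous and vanishes at infinity, and $\vp_{xt}\in C([0,T];L^2)$. It follows that $z$ is $C^1$, that $z_t\to0$ as $\al\to-\infty$, and that $\theta_t$ is bounded in $L^2$. The continuity of $\theta$ follows by interpolation.

{\bf 2.} By \eqref{Lform}, equation \eqref{ivp} reads
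\[
\vp_t=\lim_{R\to\infty}\Big[-\int_{|\zeta|<R}\frac{\Delta_\zeta\vp_x}{\sqrt{\zeta^2+(\Delta_\zeta\vp)^2}}\diff\zeta-2(\gamma+\log R)\vp_x\Big].
\]
Multiply by $\cos\theta$ and let $y$ be the increment of arclength. Then $\cos\theta\,\Delta_\zeta\vp_x\diff\zeta=\sin(\Delta_y\theta)\diff y$, and the cutoff may be replaced by $|y|<R$ because $\al-x$ is bounded. Write
\[
\frac1{|\Delta_yz|}=\frac{1+g}{|y|},\qquad g=\rho^{-1/2}-1,\qquad \rho(\al,y)=\int_0^1\!\!\int_0^1\cos(\Delta_{\tau y}\theta-\Delta_{\tau'y}\theta)\diff\tau\diff\tau',
\]
so that
\begin{equation}\label{gbound}
0\le g\lesssim\min\big(\Omega(\theta,y)^2,\ \|\theta\|_2^2/|y|\big).
\end{equation}
Using \eqref{Lform} again, we find that the normal velocity $\vp_t\cos\theta$ equals $\operatorname{Im}(e^{-i\theta}W)$, where
\[
W=2L(e^{i\theta}-1)-\int_\R e^{i\theta(\al+y)}g(\al,y)\frac{\diff y}{|y|}.
\]
Thus $z_t=W+ve^{i\theta}$ for a real function $v$, and $v\to0$ as $\al\to-\infty$ because $z_t$ and $W$ do. Differentiation gives
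\begin{equation}\label{tangent}
\partial_te^{i\theta}=\pa\big(W+ve^{i\theta}\big).
\end{equation}

{\bf 3.} In $W_\al$, we apply the second formula in \eqref{Lform} to $e^{i\theta}$ and to $\theta$; the terms containing $c_\epsilon$ cancel. In the integral, we write $\pa e^{i\theta(\al+y)}=\partial_y\Delta_ye^{i\theta}$ and integrate by parts. This gives $e^{-i\theta}W_\al=2i\pa L\theta-Q+i\Nc$, where the real functions $Q$, $\Nc$ are defined by
\[
-Q+i\Nc=\int_\R\Big[-\big(e^{i\Delta_y\theta}-1-i\Delta_y\theta\big)+\big(e^{i\Delta_y\theta}-1\big)(yg_y-g)-e^{i\Delta_y\theta}yg_\al\Big]\frac{\sgn y}{y^2}\diff y .
\]
The real and imaginary parts of $e^{-i\theta}$ times \eqref{tangent} now give \eqref{eq}. Since $\rho=|\int_0^1e^{i\theta(\al+\tau y)}\diff\tau|^2$, we have
\[
y\rho_\al=2\int_0^1\big[\cos(\Delta_y\theta-\Delta_{\tau y}\theta)-\cos(\Delta_{\tau y}\theta)\big]\diff\tau,\qquad
y\rho_y=2\int_0^1\cos(\Delta_y\theta-\Delta_{\tau y}\theta)\diff\tau-2\rho .
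\]
So $g$, $yg_\al$, $yg_y$ are even power series in the increments of $\theta$ that vanish to second order. Taylor expansion gives \eqref{term}.

{\bf 4.} The quadratic part of $Q=-\operatorname{Re}(e^{-i\theta}W_\al)$ is
\[
Q_2=-2\theta\,\pa L\theta+\pa L(\theta^2)+\pa\int_\R\frac12\Big[\int_0^1\theta(\al+\tau y)^2\diff\tau-\Big(\int_0^1\theta(\al+\tau y)\diff\tau\Big)^2\Big]\frac{\diff y}{|y|}.
\]
Since $\int(e^{i\xi y}-e^{i\eta y})|y|^{-1}\diff y=2\log|\eta/\xi|$, the last integral has symbol $\iint\log|\tau\xi+\tau'\eta|\diff\tau\diff\tau'-\log|\xi+\eta|+1$. Adding the three symbols gives \eqref{defm}.
\end{proof}

\begin{lemma}\label{lem:m}
For $0<\mu\le\nu$,
\[
\|m\,\tilde\psi_\nu(\xi)\tilde\psi_\mu(\eta)\|_{S^\infty}\lesssim(\mu/\nu)^{3/4},\qquad
\|(q-2\log\nu)\tilde\psi_\nu(\xi)\tilde\psi_\mu(\eta)\|_{S^\infty}\lesssim1 .
\]
\end{lemma}

\begin{proof}
By scaling we may take $\nu=1$. The double integral in \eqref{defm} equals
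\[
\frac{(\xi+\eta)^2\log|\xi+\eta|-\xi^2\log|\xi|-\eta^2\log|\eta|}{2\xi\eta}-\frac32 .
\]
Since $\omega$ is odd, $q$ is smooth away from the axes. If $\mu\approx1$, the only singular factor is $(\xi+\eta)^2\log|\xi+\eta|$, and a smooth truncation of $\zeta^2\log|\zeta|$ has an integrable Fourier transform. If $\mu\ll1$, both $m$ and $q$ have the form $f_1+f_2\,\eta\log|\eta|$ with $f_1,f_2$ smooth, and $m(\xi,0)=0$. So the norms are $O(\mu|\log\mu|)$ and $O(1)$, respectively.
\end{proof}

We write
\[
Q_*=Q-Q_2,\qquad v_*=\int_{-\infty}^\al Q_*\diff\al',\qquad v=M_m(\theta,\theta)+v_* .
\]
The last identity holds because $M_m(\theta,\theta)$ is Lipschitz and, by Lemma~\ref{lem:m}, belongs to $L^2$.

In the rest of this section, $\theta,\tilde\theta\in H^a$ have $L^2$-norms at most $1$, and $Y=Y(\theta)+Y(\tilde\theta)$ is small. We put $w=\tilde\theta-\theta$ and write $\delta\Nc=\Nc(\tilde\theta)-\Nc(\theta)$, and similarly for other functions of $\theta$.

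\begin{lemma}\label{lem:basic}
For $r=0,a$ and all $\nu>0$,
\begin{gather}
\|v\|_\infty+\|v_*\|_\infty+\|Q\|_\infty\lesssim Y^2,\qquad \|Q_*\|_\infty\lesssim Y^4,\qquad \|P_\nu G\|_\infty\lesssim(1+\nu^{1/2})Y^3,\label{b1}\\
\|\Nc\|_{H^r}+\|Q_*\|_{H^r}\lesssim Y^2\|\theta\|_{H^r},\qquad \|\Nc-\Nc_3\|_2\lesssim Y^4\|\theta\|_2,\label{b2}\\
\|\delta\Nc\|_B+\|\delta Q_*\|_B+\|\delta v_*\|_\infty\lesssim Y^2\|w\|_B .\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
In \eqref{term}, two factors in $L^\infty$ make the $y$-integral converge, by \eqref{Yprop}. The other factors may be estimated in $L^\infty$ or $L^2$. The term of degree $n$ is therefore bounded by $(CY)^n$ in $L^\infty$, by $C^nY^{n-1}\|\theta\|_2$ in $L^2$ if $n\ge3$, and by $C^nY^{n-2}\|\theta\|_2^2$ in $L^1$ if $n\ge4$. Together with Lemma~\ref{lem:m}, this proves the first two estimates in \eqref{b1} and the $L^2$-estimates in \eqref{b2}. In the same way, $\|\delta Q_*\|_1\lesssim Y^2\|w\|_2$, which bounds $\delta v_*$. The bound on $P_\nu G$ follows from $G=\pa(v\theta)-Q\theta+\Nc$ and $\|v\theta\|_{C^{1/2}}\lesssim Y^3$.

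For the $H^a$-estimate, write the term of degree $n\ge3$ as a telescoping sum of its values at $\theta_{\le\nu}$, $\nu\ge1$. The increment at $\nu$ has spectrum in $|\xi|\le2n\nu$ and $L^2$-norm at most $C^nY^{n-1}\|\theta_\nu\|_2$. Since $a>0$, the sum satisfies \eqref{b2}.

Finally, each term of $\delta\Nc$ or $\delta Q_*$ has one factor $\Delta_{\tau y}w$ and at least two other factors. Its $L^2$-norm is bounded as above. Now apply $\Delta_z$. If $\Delta_z$ falls on $w$, we gain $|z|^k\|w\|_B$. If it falls on another factor, that factor is $O(Y\min(|y|,|z|)^{1/2})$, and we obtain
\[
Y^2\|w\|_B\int_\R|y|^k|y|^{1/2}\min(|y|,|z|)^{1/2}\frac{\diff y}{y^2}\lesssim Y^2\|w\|_B|z|^k,
\]
because $0<k<1/2$. The series in $n$ converge since $Y$ is small.
\end{proof}

\subsection{Para-linearization of the equation}
Let $K\ge256$ be a large absolute constant, to be fixed in Lemma~\ref{lem:flow}. For real $\la\ge1/2$, set $\la'=\la/K$ and
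\[
b=M_m(\theta_{\le\la'},\theta_{\le\la'})+P_{\le\la'}v_*,\qquad A_\la=\tilde P_\la\big(b\,\pa+\tfrac12b_\al\big)\tilde P_\la .
\]
The function $b$ has spectrum in $|\xi|\le\la/64$, and $\|b\|_{W^{1,\infty}}\lesssim Y^2$. The operator $A_\la$ is skew-adjoint on $L^2$, with norm $O(\la Y^2)$. Equation \eqref{eq} implies that
\begin{equation}\label{para}
\partial_t\theta_\la=i\omega(D)\theta_\la+A_\la\theta_\la+F_\la,\qquad F_\la=F_\la[\theta]=P_\la G-b\,\pa\theta_\la-\tfrac12b_\al\theta_\la .
\end{equation}

\begin{proposition}\label{prop:F}
For $\la\ge1/2$,
\begin{gather}
\la^a\|F_\la\|_2+\Big(\sum_{\nu\ge1}\nu^{2a}\|F_\nu\|_2^2\Big)^{1/2}\lesssim Y^2\|\theta\|_{H^a},\label{F1}\\
\la^k\|\delta F_\la\|_2+\|P_{\le1}\delta G\|_2\lesssim Y^2\|w\|_B,\label{F2}\\
\|G\|_2+\la^{a-1}\big(\|P_\la G\|_2+\|\la\partial_\la F_\la\|_2\big)\lesssim Y^2\|\theta\|_{H^a}.\label{F3}
\end{gather}
\end{proposition}

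\begin{proof}
We decompose
\[
F_\la=P_\la\big((v-b)\theta_\al\big)+\Big([P_\la,b]\pa\tilde P_\la\theta-\tfrac12b_\al\theta_\la\Big)+P_\la\Nc .
\]
The last term is covered by Lemma~\ref{lem:basic}. For the first term, write $v-b=\sum_{\nu>\la'}r_\nu$, where
\[
r_\nu=M_m(\theta_\nu,\theta_{\le\nu}+\theta_{\le\nu/2})+P_\nu v_*
\]
has spectrum in $|\xi|\le4\nu$. From Lemmas~\ref{lem:m}--\ref{lem:basic}, the bounds \eqref{pieces}, and the inequality $\sum_{\mu\le\nu}(\mu/\nu)^{3/4}\mu^{-j}\lesssim\nu^{-j}$ for $j=1/2,k$, we get
\[
\|r_\nu\|_\infty\lesssim\frac{Y^2}\nu,\qquad
\|r_\nu\|_2\lesssim\frac{Y\|\theta_\nu\|_2}{\nu^{1/2}}+\frac{\|P_\nu Q_*\|_2}\nu,\qquad
\|\delta r_\nu\|_2\lesssim\frac{Y\|w\|_B}{\nu^{1/2+k}} .
\]
Only $\theta_{\le C\nu}$ contributes to $P_\la(r_\nu\theta_\al)$. Hence, by \eqref{pieces},
\[
\|P_\la(r_\nu\theta_\al)\|_2\lesssim Y^2\|\theta_\nu\|_2+\|P_\nu Q_*\|_2,\qquad
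\|\delta P_\la(r_\nu\theta_\al)\|_2\lesssim\nu^{-k}Y^2\|w\|_B .
\]
Summation over $\nu>\la'$ gives the bounds required in \eqref{F1} and \eqref{F2}.

The middle term is bilinear in $b_\al$ and $\tilde P_\la\theta$. Writing the commutator in terms of the kernel of $P_\la$ shows that it obeys H\"older's inequality uniformly in $\la$. Its $L^2$-norm is thus $O(Y^2\|\tilde P_\la\theta\|_2)$. The argument used for $\delta r_\nu$ gives
\[
\|\delta b_\al\|_2\lesssim\sum_{\nu\le\la'}\nu^{1/2-k}Y\|w\|_B+\|\delta Q_*\|_2\lesssim\la^{1/2-k}Y\|w\|_B,
\]
so the difference of the middle term is $O(\la^{-k}Y^2\|w\|_B)$.

For $P_{\le1}\delta G$, take $\la=1$ in the definition of $b$. The terms $(v-b)\theta_\al$ and $\Nc$ are treated as before. For $b\,\pa\theta_{\le4}$ we use \eqref{b3} and $\|\delta M_m(\theta_{\le\la'},\theta_{\le\la'})\|_2\lesssim Y\|w\|_2$.

The bounds on $G$ in \eqref{F3} follow from \eqref{b1}, \eqref{b2}, \eqref{para}, and \eqref{F1}. Finally, $\la\partial_\la$ replaces each cutoff in \eqref{para} by a smooth multiplier at a comparable frequency. In particular, $\|\la\partial_\la b\|_\infty\lesssim Y^2$, and the bound on $\la\partial_\la F_\la$ follows.
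\end{proof}

\section{Energy estimates and local well-posedness}\label{sec:energy}

\begin{proposition}\label{prop:energy}
Let $\theta$ be as in Proposition~\ref{prop:angle}, with $Y(\theta(t))$ small and $\|\theta(t)\|_2\le1$ on $[0,T]$. Then
\[
\|\theta(t)\|_{H^a}\lesssim\|\theta(0)\|_{H^a}\exp\Big(C\int_0^tY(\theta(\tau))^2\diff\tau\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq} and \eqref{para},
\[
\frac{\mathrm d}{\mathrm dt}\|\theta\|_2^2=\int(2\Nc-Q\theta)\theta\diff\al,\qquad \frac{\mathrm d}{\mathrm dt}\|\theta_\la\|_2^2=2\int F_\la\theta_\la\diff\al .
\]
Use \eqref{b1}, \eqref{b2}, and \eqref{F1}, and apply Gr\"onwall's inequality to $\|\theta\|_2^2+\sum_{\la\ge1}\la^{2a}\|\theta_\la\|_2^2$.
\end{proof}

We quote the local theory from \cite[Theorem 1.1]{AA2}, with the low-frequency index there equal to $1$; see also \cite{AA3}. We use it only for small slopes.

\begin{theorem}[Ai--Avadanei]\label{local}
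Let $s>2$ and $R>0$. There is $T=T(R)>0$ such that, if $\|\vp_0'\|_{H^{s-1}}<R$, then \eqref{ivp} has a unique solution with $\vp_x\in C([0,T];H^{s-1})$.
\end{theorem}

\section{Global solution for small initial data}\label{sec:global}

\begin{theorem}\label{global}
Let $s>2$ and $\sigma>1/2$. There is $\ve>0$ such that, if
\[
\|\vp_0'\|_{H^{s-1}}+\|\jb x^\sigma\vp_0'\|_{H^1}\le\ve_0\le\ve,
\]
then \eqref{ivp} has a unique global solution with $\vp_x\in C([0,\infty);H^{s-1}(\R))$. It satisfies
\[
\|\vp_x(t)\|_{C^{1/2}}\lesssim\ve_0\jb t^{-1/2},\qquad \|\vp_x(t)\|_{H^1}\lesssim\ve_0,\qquad \|\vp_x(t)\|_{H^{s-1}}\lesssim\ve_0\jb t^{C\ve_0^2}.
\]
\end{theorem}

The front may have different limits as $x\to\pm\infty$. If $\vp_0\in L^2$, then $\vp\in C([0,\infty);H^s)$, by Duhamel's formula and Step~1 of the proof of Proposition~\ref{prop:angle}.

\begin{corollary}
Let $s>2$, $r\ge0$, and $s+r>3$. The conclusions of Theorem~\ref{global} hold if $\|\vp_0'\|_{H^{s-1}}+\|x\vp_0'\|_{H^r}\le\ve_0$ and $\ve_0$ is sufficiently small.
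\end{corollary}

\begin{proof}
We may assume that $r\le s-1$. By complex interpolation, $\jb x^\sigma\vp_0'$ is $O(\ve_0)$ in $H^{\sigma r+(1-\sigma)(s-1)}$. The exponent exceeds $1$ when $\sigma$ is close to $1/2$.
\end{proof}

Since $\al-x$ is bounded and $\theta_\al=\vp_{xx}\cos^3\theta$, the initial angle $\theta_0$ satisfies
\begin{equation}\label{data}
\|\theta_0\|_{H^a}+\|\jb\al^\sigma\theta_0\|_{H^1}+\|\theta_0\|_1\lesssim\ve_0 .
\end{equation}
We introduce the profile $h(t)=U(-t)\theta(t)$, which satisfies $h_t=U(-t)G$.

\begin{proposition}[Bootstrap]\label{bootstrap}
Let $\vp$ be a solution on $[0,T]$ with data as in Theorem~\ref{global}. Suppose that
\begin{equation}\label{boot}
\jb t^{1/2}Y(\theta(t))+\|\theta(t)\|_2\le\ve_1\qquad(0\le t\le T),
\end{equation}
where $\ve_0\le\ve_1$ and $\ve_1$ is sufficiently small. Then
\[
\jb t^{1/2}Y(\theta(t))+\|\theta(t)\|_{H^1}\le C_0\ve_0\qquad(0\le t\le T),
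\]
where $C_0$ depends only on $s$ and $\sigma$.
\end{proposition}

To deduce Theorem~\ref{global}, enlarge $C_0$ so that the conclusion holds at $t=0$, and take $\ve_1=2C_0\ve_0$. The left-hand side of \eqref{boot} is continuous in $t$, so \eqref{boot} persists as long as the solution exists. Proposition~\ref{prop:energy} and \eqref{equiv} then bound $\|\vp_x\|_{H^a}$, and Theorem~\ref{local} continues the solution for all time. The stated estimates follow from \eqref{equiv}.

Proposition~\ref{bootstrap} is a consequence of the next four lemmas, in which \eqref{boot} is assumed. A bound containing $\jb t^{0+}$ means that, for every $p>0$, the bound holds with $\jb t^p$ and a constant depending on $p$, once $\ve_1$ is small enough in terms of $p$. A single value of $p$ is fixed in Section~\ref{sec:Z}.

\begin{lemma}[Unweighted estimates]\label{lem:unw}
We have $\|\theta(t)\|_{H^a}\lesssim\ve_0\jb t^{C\ve_1^2}$, and $\|\theta_\la(t)\|_2\lesssim\ve_0\la^{1/2}\jb t^{0+}$ for $\la\le1$.
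\end{lemma}

\begin{proof}
The first bound is Proposition~\ref{prop:energy}. The imaginary part of \eqref{tangent} is
\[
(\partial_t-i\omega(D))\sin\theta=\pa H,\qquad H=v\sin\theta-\int_\R\sin\theta(\al+y)\,g(\al,y)\frac{\diff y}{|y|}.
\]
By \eqref{gbound} and \eqref{boot}, we have $g\lesssim\min(|y|\jb t^{-1},\jb t^{-1},|y|^{-1})$. Hence $\|H\|_2\lesssim\ve_0\jb t^{-1}\jb t^{0+}$. Duhamel's formula, Bernstein's inequality, and \eqref{data} give $\|P_\la\sin\theta\|_2\lesssim\ve_0(\la^{1/2}+\la\jb t^{0+})$. Finally, $\|P_\la(\theta-\sin\theta)\|_2\lesssim\la^{1/2}\|\theta\|_\infty\|\theta\|_2^2$.
\end{proof}

For $\beta>0$, let
\[
d_\beta(\la)=\min(\la^{-1/2+\beta},\la^{-1-\beta}).
\]

\begin{lemma}[Scaling-Galilean estimate]\label{lem:weight}
There is $0<\beta\le\min(1/4,a-1)$, depending only on $s$ and $\sigma$, such that, for all $\la\in2^{\mathbb Z}$,
\[
\|\jb{\la\al}^\beta h_\la(t)\|_1\lesssim\ve_0\,d_\beta(\la)\jb t^{0+}.
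\]
\end{lemma}

With this $\beta$, we define $\|f\|_Z=\sup_{\xi\ne0}|\hat f(\xi)|/d_{\beta/2}(|\xi|)$.

\begin{lemma}[Nonlinear dispersive estimate]\label{lem:Z}
We have $\|\theta(t)\|_Z+\|\theta(t)\|_{H^1}\lesssim\ve_0$.
\end{lemma}

\begin{lemma}[Sharp pointwise decay]\label{lem:decay}
We have $Y(\theta(t))\lesssim\ve_0\jb t^{-1/2}$.
\end{lemma}

Lemma~\ref{lem:weight} is proved in Section~\ref{sec:scaling}, using only Lemma~\ref{lem:unw}. Lemma~\ref{lem:Z} is derived from it in Section~\ref{sec:Z}, and Lemma~\ref{lem:decay} is derived from both in Section~\ref{sec:linear}.

\section{Linear dispersive estimate}\label{sec:linear}

For $t>0$, let $\xi_\al=e^{-1-\al/2t}$ be the positive solution of $\al+t\omega'(\xi)=0$. For real $f$, put
\[
\Psi[f](\al,y)=\operatorname{Re}\Big[c_0(\xi_\al/t)^{1/2}\hat f(\xi_\al)e^{i\xi_\al(y-2t)}\Big],\qquad c_0=\pi^{-1/2}e^{i\pi/4}.
\]

\begin{lemma}\label{lem:lin}
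For $\la,t>0$ and $0<\beta\le1$, we have $\|U(t)f_\la\|_\infty\lesssim(\la/t)^{1/2}\|f_\la\|_1$. If $|y|\le\la^{-1}(\la t)^{1/4}$, then
\[
\big|U(t)f_\la(\al+y)-\Psi[f_\la](\al,y)\big|\lesssim(\la/t)^{1/2}(\la t)^{-\beta/4}\|\jb{\la\,\cdot\,}^\beta f_\la\|_1 .
\]
\end{lemma}

\begin{proof}
The identity
\begin{equation}\label{linscale}
U(t)[f(\kappa\,\cdot)](\al)=[U(\kappa t)f]\big(\kappa(\al+2t\log\kappa)\big)
\end{equation}
reduces the claim to $\la=1$, and then the case $t\le1$ is trivial. Let $t\ge1$, and let $\mathcal K_t$ be the kernel of $U(t)\tilde P_1$. Since $\omega''(\xi)=2/\xi$ and $\al\xi_\al+t\omega(\xi_\al)=-2t\xi_\al$, stationary phase gives
\[
\mathcal K_t(\al)=\operatorname{Re}\big[c_0(\xi_\al/t)^{1/2}\tilde\psi_1(\xi_\al)e^{-2it\xi_\al}\big]+O(t^{-3/2}),
\]
uniformly in $\al$. This proves the first bound. For $|z|\le2t^{1/4}$, we have $2t\xi_{\al+z}=\xi_\al(2t-z+O(t^{-1/2}))$, so
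\[
\mathcal K_t(\al+z)=\operatorname{Re}\big[c_0(\xi_\al/t)^{1/2}\tilde\psi_1(\xi_\al)e^{i\xi_\al(z-2t)}\big]+O(t^{-1}).
\]
Take $z=y-y'$ and integrate against $f_1(y')$. The region $|y'|>t^{1/4}$ contributes $O(t^{-1/2-\beta/4}\|\jb{\cdot}^\beta f_1\|_1)$ to both terms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
For $t\le1$, use $Y(\theta)\lesssim\|\theta\|_{H^a}$. For $t\ge1$, Lemma~\ref{lem:lin} with $y=0$ and Lemmas~\ref{lem:weight}--\ref{lem:Z} give, when $p\le\beta/4$,
\[
\|\theta_\la(t)\|_\infty\lesssim\ve_0(\la/t)^{1/2}\big[d_{\beta/2}(\la)+\la^{-\beta/4}d_\beta(\la)\big]\lesssim\ve_0t^{-1/2}\min(\la^{\beta/2},\la^{-1/2-\beta/2}).
\]
Multiply by $1+\la^{1/2}$ and sum.
\end{proof}

\section{Scaling-Galilean estimate}\label{sec:scaling}

\subsection{Displacement of short waves}
Fix $\la\ge1$. Let $\tilde A(t)=U(-t)A_\la(t)U(t)$, and let $\Uc(t,\tau)$ be the unitary propagator of $\partial_t-\tilde A$. In the next lemma, $\al$ denotes multiplication by $\al$, and unlabelled norms are operator norms on $L^2$.

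\begin{lemma}\label{lem:flow}
If $K$ is large enough, then $\|[\al,\Uc(t,\tau)]\|\lesssim\log(2+t)$ for $0\le\tau\le t\le T$, uniformly in $\la$.
\end{lemma}

\begin{proof}
{\bf 1.} Since $U(t)\al U(-t)=\al+t\omega'(D)$, we have
\[
[\al,\tilde A]=U(-t)\big([\al,A_\la]+t[\omega'(D),A_\la]\big)U(t).
\]
Write $A_\la u=M_{i\mathsf a}(b,u)$, where
\[
\mathsf a(\zeta,\eta)=(\eta+\zeta/2)\tilde\psi_\la(\eta+\zeta)\tilde\psi_\la(\eta)\psi(64\zeta/\la).
\]
Then $\|[\al,A_\la]\|\lesssim\|\partial_\eta\mathsf a\|_{S^\infty}\|b\|_\infty\lesssim Y^2$. Moreover,
\[
[\omega'(D),A_\la]u=M_{\mathsf e}(b_\al,u),\qquad \mathsf e(\zeta,\eta)=\mathsf a(\zeta,\eta)\,\frac2\zeta\log\Big(1+\frac\zeta\eta\Big),
\]
and $\mathsf e$ is a fixed smooth, compactly supported function of $(\zeta/\la,\eta/\la)$. In particular, $[\al,\tilde A]$ is bounded and continuous in time. So $\Uc$ preserves the domain of $\al$, and
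\begin{equation}\label{comm}
[\al,\Uc(t,\tau)]=\int_\tau^t\Uc(t,r)[\al,\tilde A(r)]\,\Uc(r,\tau)\diff r .
\end{equation}
The part $P_{\le\la'}Q_*$ of $b_\al$ contributes $O(tY^4)$ to $[\al,\tilde A]$. We remove the quadratic part by a normal form.

{\bf 2.} With $\zeta=\xi_1+\xi_2$, the phase of the interaction is
\[
\omega(\xi_1)+\omega(\xi_2)+\omega(\eta)-\omega(\eta+\zeta)=\zeta\,(q-\tilde q),
\]
where $q=q(\xi_1,\xi_2)$ is defined in \eqref{defm} and $\tilde q=\int_0^1\omega'(\eta+\tau\zeta)\diff\tau$. Define
\[
n=\frac{m(\xi_1,\xi_2)\,\mathsf e(\zeta,\eta)}{q-\tilde q},\qquad \Bc(f,f')u=\sum_{\mu,\nu\le\la'}M_n(f_\mu,f'_\nu,u).
\]
Consider a block with $\mu\le\nu\le\la'$, and write
\[
q-\tilde q=-2\log(\la/\nu)+(q-2\log\nu)-(\tilde q-2\log\la).
\]
The last term is a smooth function of $(\zeta/\la,\eta/\la)$ near the support of $\mathsf e$. By Lemma~\ref{lem:m}, the last two terms agree on the block with symbols whose $S^\infty$-norms are bounded independently of $K$. Since $\log(\la/\nu)\ge\log K$, we can fix $K$ so that $(q-\tilde q)^{-1}$ is given by a convergent Neumann series in $S^\infty$. The restriction $n_{\mu\nu}$ of $n$ to the block then satisfies
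\begin{equation}\label{nbound}
\|n_{\mu\nu}\|_{S^\infty}+\la\|\partial_\eta n_{\mu\nu}\|_{S^\infty}\lesssim(\mu/\nu)^{3/4}.
\end{equation}
Put $\Bc=\Bc(\theta,\theta)$. From \eqref{nbound} and \eqref{b1}, we get $\|\Bc\|\lesssim Y^2$ and
\[
\|\Bc(G,\theta)\|\lesssim Y^3\sum_{\mu,\nu}\min\Big(\frac\mu\nu,\frac\nu\mu\Big)^{3/4}(1+\mu^{1/2})\|\theta_\nu\|_\infty\lesssim Y^4 .
\]
By the choice of $n$, the operator $\tilde\Bc=U(-t)\Bc U(t)$ satisfies
\[
\partial_t\tilde\Bc=U(-t)\Big[M_{\mathsf e}\big(\pa M_m(\theta_{\le\la'},\theta_{\le\la'}),\,\cdot\,\big)+2\Bc(G,\theta)\Big]U(t).
\]
Therefore
\begin{equation}\label{total}
\big\|[\al,\tilde A]-t\partial_t\tilde\Bc\big\|\lesssim Y^2+tY^4\lesssim\jb t^{-1}.
\end{equation}

{\bf 3.} We claim that $\|[\Bc,A_\la]\|\lesssim Y^4$. Let $S_y$ denote translation by $y$. By \eqref{nbound}, each block of $\Bc$ is a superposition of operators $fS_y$, where $f$ is a product of translates of $\theta_\mu$ and $\theta_\nu$. The superposing measure integrates $1+\la|y|$ to $O((\mu/\nu)^{3/4})$. Likewise, $A_\la$ is a superposition of operators $f'S_{y'}$, where $f'$ is a translate of $b$, and the measure integrates $\la^{-1}+|y'|$ to $O(1)$. Since
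\[
[fS_y,f'S_{y'}]=(f\Delta_yf'-f'\Delta_{y'}f)S_{y+y'},
\]
we obtain
\[
\|[\Bc,A_\la]\|\lesssim\sum_{\mu\le\nu}(\mu/\nu)^{3/4}\|\theta_\mu\|_\infty\|\theta_\nu\|_\infty\big(\|b_\al\|_\infty+\nu\|b\|_\infty\big)\lesssim Y^4 .
\]

{\bf 4.} Insert \eqref{total} in \eqref{comm} and use
\[
\partial_r\big(\Uc(t,r)\,r\tilde\Bc\,\Uc(r,\tau)\big)=\Uc(t,r)\big(r\partial_r\tilde\Bc+\tilde\Bc+r[\tilde\Bc,\tilde A]\big)\Uc(r,\tau).
\]
The boundary terms are $O(1)$, and every remaining integrand is $O(\jb r^{-1})$.
\end{proof}

\subsection{Comparison with the rescaled solution}
Let $\Gamma_\kappa f(\al)=f(\kappa\al)$, and define
\[
\theta^\kappa(\al,t)=\theta\big(\kappa(\al+2t\log\kappa),\kappa t\big).
\]
By \eqref{linscale}, we have $\theta^\kappa(t)=U(t)\Gamma_\kappa h(\kappa t)$. The maps $G$ and $F_\la$ commute with translations, and
\[
G[\Gamma_\kappa f]=\kappa\Gamma_\kappa G[f],\qquad F_{\kappa\la}[\Gamma_\kappa f]=\kappa\Gamma_\kappa F_\la[f].
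\]
Hence $\theta^\kappa$ solves \eqref{eq}. For $1/2\le\kappa\le1$, it is defined on $[0,T]$ and satisfies \eqref{boot} up to a constant factor.

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Fix $R\ge2$, put $\kappa_0=e^{-1/R}$, and let $\kappa$ range over $[\kappa_0,1]$. Define
\begin{gather*}
E(t)=\sup_\kappa\|\theta^\kappa(t)-\theta(t)\|_B,\qquad N_\la(f)=\|\min(1,\la|\al|/R)f\|_2,\\
\Rc(t)=\ve_0R^{-\sigma}\jb t^{0+}+\ve_1^2\int_0^tE(\tau)\frac{\diff\tau}{\jb\tau}.
\end{gather*}
These quantities are finite. We will repeatedly use the inequality
\begin{equation}\label{elem}
\min(1,\la/R)\la^{-a}\le(\la/R)^\sigma\la^{-1}=R^{-\sigma}\la^{-k}\qquad(\la\ge1).
\end{equation}

{\bf 1.} We claim that
\begin{equation}\label{claim}
N_\la(h_\la(t))\lesssim\la^{-k}\Rc(t)\qquad(\la\ge1).
\end{equation}
For $\la\ge R$, this follows from Lemma~\ref{lem:unw} and \eqref{elem}, so let $\la<R$. Put
\[
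\tilde F(\tau)=U(-\tau)F_\la[\theta(\tau)],\qquad \tilde F^\kappa(\tau)=\kappa\Gamma_\kappa\tilde F(\kappa\tau)=U(-\tau)F_{\kappa\la}[\theta^\kappa(\tau)].
\]
By \eqref{F1},
\begin{equation}\label{Fsize}
\|\tilde F^\kappa(\tau)\|_2\lesssim\ve_0\la^{-a}\jb\tau^{-1}\jb\tau^{0+}.
\end{equation}
We estimate $F_{\kappa\la}[\theta^\kappa]-F_{\kappa\la}[\theta]$ by \eqref{F2}, and $F_{\kappa\la}[\theta]-F_\la[\theta]$ by \eqref{F3} and \eqref{elem}. The result is
\begin{equation}\label{Fdiff}
\int_0^t\sup_\kappa\|\tilde F^\kappa(\tau)-\tilde F(\tau)\|_2\diff\tau\lesssim\la^{-k}\Rc(t).
\end{equation}
Introduce the average $\bar F=R\int_{\kappa_0}^1\tilde F^\kappa\diff\kappa/\kappa$. By \eqref{para},
\[
h_\la(t)=\Uc(t,0)P_\la\theta_0+\int_0^t\Uc(t,\tau)(\tilde F-\bar F)\diff\tau+I,\qquad I=\int_0^t\Uc(t,\tau)\bar F\diff\tau .
\]
The second term is bounded in $L^2$ by \eqref{Fdiff}. For the first term, split $P_\la\theta_0$ at $|\al|=R/\la$. Using unitarity on the outer part and Lemma~\ref{lem:flow} on the inner part, we get
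\[
N_\la\big(\Uc(t,0)P_\la\theta_0\big)\lesssim(\la/R)^\sigma\||\al|^\sigma P_\la\theta_0\|_2+(\la/R)\log(2+t)\|P_\la\theta_0\|_2 .
\]
By \eqref{data}, we have $\|\jb\al^\sigma P_\la\theta_0\|_2\lesssim\ve_0\la^{-1}$, so this term is $O(\la^{-k}\Rc(t))$.

It remains to estimate $I$. In the sense of distributions, $\kappa\partial_\kappa\tilde F^\kappa=\al\pa\tilde F^\kappa+\partial_\tau(\tau\tilde F^\kappa)$. Averaging in $\kappa$ gives
\[
\pa(\al\bar F)=R(\tilde F-\tilde F^{\kappa_0})+\bar F-\partial_\tau(\tau\bar F).
\]
All terms have spectrum in $\la/8\le|\xi|\le8\la$, where $\pa^{-1}$ has norm $O(\la^{-1})$. Integration by parts in $\tau$ yields
\begin{align*}
\al I={}&\int_0^t[\al,\Uc(t,\tau)]\bar F\diff\tau+\int_0^t\Uc(t,\tau)\pa^{-1}\big[R(\tilde F-\tilde F^{\kappa_0})+\bar F\big]\diff\tau\\
&-t\,\pa^{-1}\bar F(t)-\int_0^t\tau\,\Uc(t,\tau)\tilde A(\tau)\pa^{-1}\bar F\diff\tau .
\end{align*}
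To justify this, pair both sides with a Schwartz function $f$, and note that $\Uc(\tau,t)f$ is $C^1$ in $\tau$ with values in the domain of $\al$. Now use Lemma~\ref{lem:flow}, \eqref{Fsize}, \eqref{Fdiff}, and $\tau\|\tilde A(\tau)\|\lesssim\la$. We find that
\[
N_\la(I)\le(\la/R)\|\al I\|_2\lesssim\la^{-k}\Rc(t)+\ve_0(\la/R)\la^{-a}\jb t^{0+}.
\]
In view of \eqref{elem}, this proves \eqref{claim}.

{\bf 2.} Next we show that $E(t)\lesssim\Rc(t)$. Let $w=\theta^\kappa-\theta$. The operator $P_{\le1}(\Gamma_\kappa-1)$ is bounded on $L^2$, and it has norm $O(R^{-1})$ from $\jb\al^{-1}L^2$ to $L^2$. By interpolation, $\|w_{\le1}(0)\|_2\lesssim\ve_0R^{-\sigma}$. Duhamel's formula and \eqref{F2} then give $\|w_{\le1}(t)\|_2\lesssim\Rc(t)$.

For the higher frequencies, write
\begin{equation}\label{wsplit}
U(-t)w(t)=\Gamma_\kappa\big(h(\kappa t)-h(t)\big)+(\Gamma_\kappa-1)h(t).
\end{equation}
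Since $t-\kappa t\le t/R$, Lemma~\ref{lem:unw} and \eqref{F3} give
\[
\|h(\kappa t)-h(t)\|_2\lesssim\ve_0R^{-1}\jb t^{0+},\qquad \|h_\la(\kappa t)-h_\la(t)\|_2\lesssim\ve_0\min(1,\la/R)\la^{-a}\jb t^{0+}
\]
for $\la\ge1$. So the first term in \eqref{wsplit} is $O(\ve_0R^{-\sigma}\jb t^{0+})$ in $B$. For the second term,
\[
P_\la(\Gamma_\kappa-1)h=(\Gamma_\kappa-1)h_\la+\Gamma_\kappa(P_{\la/\kappa}-P_\la)h,
\]
and the last term is $O(R^{-1}\la^{-a}\|\theta\|_{H^a})$ in $L^2$. Write $h_\la=\tilde P_\la f^{\rm in}+\tilde P_\la f^{\rm out}$, where $f^{\rm in}$ and $f^{\rm out}$ are the restrictions of $h_\la$ to $|\al|\le R/\la$ and its complement. Then
\[
\|(\Gamma_\kappa-1)h_\la\|_2\lesssim R^{-1}\|\al\pa\tilde P_\la f^{\rm in}\|_2+\|f^{\rm out}\|_2\lesssim N_\la(h_\la)+R^{-1}\|h_\la\|_2 .
\]
Together with \eqref{claim}, these estimates show that $E(t)\lesssim\Rc(t)$. By Gr\"onwall's inequality,
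\begin{equation}\label{Ebound}
E(t)+\Rc(t)\lesssim\ve_0R^{-\sigma}\jb t^{0+}.
\end{equation}

{\bf 3.} Let $\la<1$. By \eqref{wsplit} and \eqref{Ebound}, $\|(\Gamma_\kappa-1)h\|_2\lesssim\ve_0R^{-\sigma}\jb t^{0+}$. The average $\bar h=R\int_{\kappa_0}^1\Gamma_\kappa h\diff\kappa/\kappa$ satisfies $\al\pa\bar h=R(1-\Gamma_{\kappa_0})h$. Hence
\[
N_\la(h_\la)\lesssim\|h-\bar h\|_2+(\la/R)\|\al P_\la\bar h\|_2\lesssim\|h-\bar h\|_2+R^{-1}\big(\|\al\pa\bar h\|_2+\|\bar h\|_2\big)\lesssim\ve_0R^{-\sigma}\jb t^{0+}.
\]
Combining this with \eqref{claim}, \eqref{Ebound}, and Lemma~\ref{lem:unw}, we have for all $\la$ and all $R\ge2$ that
\[
\|h_\la\|_2\lesssim\ve_0\jb t^{0+}m_0,\qquad \|h_\la\|_{L^2(\la|\al|\ge R)}\lesssim\ve_0\jb t^{0+}m_1R^{-\sigma},
\]
where $m_0=\min(\la^{1/2},\la^{-a})$ and $m_1=\min(1,\la^{-k})\ge m_0$. Let $\vartheta=(1/2+\beta)/\sigma$, which is less than $1$ for small $\beta$. The Cauchy--Schwarz inequality on dyadic shells gives
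\[
\|\jb{\la\al}^\beta h_\la\|_1\lesssim\ve_0\jb t^{0+}\la^{-1/2}\sum_{R=1,2,4,\dots}R^{1/2+\beta}\min(m_0,m_1R^{-\sigma})\lesssim\ve_0\jb t^{0+}\la^{-1/2}m_0^{1-\vartheta}m_1^\vartheta .
\]
The product $m_0^{1-\vartheta}m_1^\vartheta$ equals $\la^{(1-\vartheta)/2}$ for $\la\le1$ and $\la^{-1/2+\beta-(a-1)(1-\vartheta)}$ for $\la\ge1$. The lemma follows if $\beta\le1/4$ is so small that $2\beta\le(1-\vartheta)\min(1,a-1)$.
\end{proof}

\section{Nonlinear dispersive estimate}\label{sec:Z}

We now fix
\[
c=\beta^2/400,\qquad p=c\beta/8,
\]
and use Lemmas~\ref{lem:unw}--\ref{lem:weight} with this value of $p$. Lemma~\ref{lem:weight} implies that, for $\xi>0$ and $|\xi'-\xi|\le\xi/2$,
\begin{equation}\label{holder}
|\hat h(\xi)|\lesssim\ve_0\jb t^pd_\beta(\xi),\qquad |\hat h(\xi')-\hat h(\xi)|\lesssim\ve_0\jb t^pd_\beta(\xi)\big(|\xi'-\xi|/\xi\big)^\beta .
\end{equation}

\subsection{Four-point correlations}
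For $\mathbf y\in\R^4$, let
\[
\mathcal C(\mathbf y,t)=\int_\R\prod_{j=1}^4\theta(\al+y_j,t)\diff\al .
\]

\begin{lemma}\label{lem:even}
If $t\ge2$ and $|y_j|\le t^{1/8}$ for each $j$, then $|\mathcal C(\mathbf y,t)-\mathcal C(-\mathbf y,t)|\lesssim\ve_0^4t^{-1-\beta/4+4p}$.
\end{lemma}

\begin{proof}
Let $\Psi=\Psi[h(t)]$. We combine Lemma~\ref{lem:weight} with Lemma~\ref{lem:lin}, using the second estimate there for $\la\le t^{1/8}$ and the first for $\la>t^{1/8}$. For $|y|\le t^{1/8}$, this gives
\[
|\theta(\al+y)-\Psi(\al,y)|\lesssim\ve_0t^{-1/2-\beta/4+p},\qquad |\theta|+|\Psi|\lesssim\ve_0t^{-1/2+p}.
\]
Since $|\mathrm d\al|=2t\diff\xi_\al/\xi_\al$, we also have $\|\Psi(\cdot,y)\|_2\lesssim\|\theta\|_2\lesssim\ve_0t^p$. We may therefore replace each $\theta(\al+y_j)$ in $\mathcal C$ by $\Psi(\al,y_j)$, with an acceptable error. The resulting integral is
\[
\frac1{8t}\sum_{\iota\in\{\pm1\}^4}\int_0^\infty\xi\prod_{j=1}^4H_{\iota_j}(\xi)\,e^{i\xi\sum_j\iota_j(y_j-2t)}\diff\xi,\qquad H_1=c_0\hat h,\quad H_{-1}=\overline{c_0\hat h}.
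\]
If $\sum\iota_j=0$, the product is $|c_0\hat h|^4$. The sum of these terms is even in $\mathbf y$, by the symmetry $\iota\mapsto-\iota$.

Otherwise, the integral is the Fourier transform of $\xi\mathbf 1_{\xi>0}\prod H_{\iota_j}$ at a point of size comparable to $t$. By \eqref{holder} and a dyadic decomposition, translation by $r$ changes this function in $L^1$ by at most
\[
C\ve_0^4t^{4p}\sum_\la\la^2d_\beta(\la)^4(|r|/\la)^\beta\lesssim\ve_0^4t^{4p}|r|^\beta .
\]
These terms are therefore $O(\ve_0^4t^{-1-\beta+4p})$.
\end{proof}

\subsection{Mass in a frequency window}

\begin{proposition}\label{prop:mass}
If $1\le t_0\le t\le\min(2t_0,T)$ and $t_0^{-c}\le\xi\le t_0^c$, then
\[
\big||\hat\theta(\xi,t)|^2-|\hat\theta(\xi,t_0)|^2\big|\lesssim\ve_0^2t_0^{-c}.
\]
\end{proposition}

\begin{proof}
For bounded $t_0$ this follows from \eqref{holder}, so assume that $t_0$ is large. Put
\[
\ell=t_0^{\beta/100},\qquad \ell'=t_0^{\beta/8},\qquad \chi(y)=\psi(y/\ell)\cos(\xi y),
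\]
and define
\[
\mathcal M(t)=\iint\chi(y)\theta(\al+y)\theta(\al)\diff\al\diff y=\frac1{2\pi}\int|\hat h(\xi')|^2\,\ell\hat\psi\big(\ell(\xi'-\xi)\big)\diff\xi' .
\]
The kernel on the right has total integral $1$. We use \eqref{holder} where $|\xi'-\xi|\le\xi/2$, and the rapid decay of $\hat\psi$ with Lemma~\ref{lem:unw} elsewhere. Since $d_\beta(\xi)^2\le t_0^c$, this gives
\begin{equation}\label{window}
\big|\mathcal M(t)-|\hat\theta(\xi,t)|^2\big|\lesssim\ve_0^2t_0^{2p+2c}\ell^{-\beta}\lesssim\ve_0^2t_0^{-c}.
\end{equation}

The linear flow preserves $\mathcal M$. In the contribution of $v\theta_\al$, we integrate by parts and use that $\chi'$ is odd and $v_\al=Q$. We obtain
\begin{align*}
\frac{\mathrm d\mathcal M}{\mathrm dt}={}&-\iint\chi'(y)\Big(\int_0^yQ(\al+r)\diff r\Big)\theta(\al+y)\theta(\al)\diff\al\diff y\\
&+2\iint\chi(y)\theta(\al+y)\,(\Nc-Q\theta)(\al)\diff\al\diff y .
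\end{align*}
Note that $\int(|\chi|+|y\chi'|)\diff y\lesssim\ell^3$. By Lemma~\ref{lem:basic}, the terms $Q_*$ and $\Nc-\Nc_3$ contribute
\[
O(\ell^3Y^4\|\theta\|_2^2)=O(\ve_0^2\ell^3t^{-2+2p}).
\]
In the formula \eqref{term} for $Q_2$ and $\Nc_3$, call the integration variable $y'$, and restrict it to $1/\ell'\le|y'|\le\ell'$. By \eqref{Yprop} and $\|\Delta_{y'}\theta\|_2\lesssim\min(1,|y'|)\|\theta\|_{H^1}$, the errors in $L^2$ are $O(\ell'^{-1/2}Y\|\theta\|_{H^1})$ and $O(\ell'^{-1}Y^2\|\theta\|_{H^1})$, respectively. They contribute $O(\ve_0^2\ell^3\ell'^{-1/2}t^{-1+2p})$.

After the differences are expanded, what remains has the form $\int\mathcal C(\mathbf y,t)\diff\mu(\mathbf y)$. The measure $\mu$ has total variation $O(\ell^3\ell')$ and is supported where $|y_j|\le4\ell+\ell'\le t^{1/8}$. Moreover, $\mu$ is odd. Indeed, $\mathbf y$ is linear in $(y,r,y')$. Under $(y,r,y')\mapsto-(y,r,y')$, the first integral acquires three minus signs, from $\chi'(y)$, the orientation of $[0,y]$, and $\sgn y'$. The second acquires one, from $\sgn y'$. By Lemma~\ref{lem:even}, this last contribution is $O(\ve_0^4\ell^3\ell't^{-1-\beta/4+4p})$.

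Altogether,
\[
|\mathrm d\mathcal M/\mathrm dt|\lesssim\ve_0^2t_0^{-1-\beta/32+4p}\le\ve_0^2t_0^{-1-c}.
\]
Integrating in time and using \eqref{window} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
Let $\xi>0$ lie in the support of $P_\la$, and put
\[
\Lambda=2\max(\la,\la^{-1}),\qquad t_\la=\min(t,\Lambda^{4/c}).
\]
Summing Proposition~\ref{prop:mass} over the dyadic time intervals between $t_\la$ and $t$ gives
\begin{equation}\label{frozen}
|\hat\theta(\xi,t)|\lesssim|\hat\theta(\xi,t_\la)|+\ve_0\Lambda^{-2}.
\end{equation}
We have $\jb{t_\la}^p\lesssim\Lambda^{\beta/2}$. So \eqref{holder} and \eqref{frozen} imply that $|\hat\theta(\xi,t)|\lesssim\ve_0d_{\beta/2}(\xi)$. Since $\theta$ is real, this proves the $Z$-norm bound, which also controls $\|\theta\|_2$. For $\la\ge1$, Lemma~\ref{lem:unw} and \eqref{frozen} give
\[
\|\theta_\la(t)\|_2\lesssim\ve_0\big(\la^{-a+\beta/2}+\la^{-3/2}\big).
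\]
As $a-\beta/2>1$, the $H^1$-bound follows.
\end{proof}

Proposition~\ref{bootstrap}, and with it Theorem~\ref{global}, is now proved.

\appendix
\section{Optimality of the exponents}

Let $\mathcal S_0$ be the space of real functions $f$ with $\hat f\in C_c^\infty(\R\setminus\{0\})$. The following result concerns the decay estimate in Theorem~\ref{global}. It does not assert that any solution forms a singularity.

\begin{proposition}\label{optimal}
Let $\|\cdot\|_X$ be a norm on $\mathcal S_0$. Suppose that there are $\ve,C>0$ such that every global solution of \eqref{ivp} with $\vp_0'\in\mathcal S_0$ and $\|\vp_0'\|_X\le\ve$ satisfies
\[
\|\vp_x(t)\|_{C^{1/2}}\le Ct^{-1/2}\|\vp_0'\|_X\qquad(t\ge1).
\]
\begin{enumerate}
\item If $\|f\|_X=\|\jb x^\sigma f\|_{H^{s-1}}$, then $s\ge2$ and $\sigma>1/2$.
\item If $\|f\|_X=\|f\|_{H^{s-1}}+\|xf\|_{H^r}$ with $0\le r\le s$, then $s+r\ge3$.
\end{enumerate}
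\end{proposition}

\begin{proof}
Fix $f\in\mathcal S_0$ and take $\vp_0'=\epsilon f$. For small $\epsilon$, Theorem~\ref{global} provides a global solution. By Step~1 of the proof of Proposition~\ref{prop:angle}, we have $\vp_x(t)=\epsilon U(t)f+O(\epsilon^3)$ in $L^2$ for each fixed $t$. Letting $\epsilon\to0$, we get
\[
\|U(t)f_\la\|_\infty\lesssim(\la t)^{-1/2}\|f\|_X\qquad(\la,t\ge1).
\]
Apply Lemma~\ref{lem:lin} at $y=0$ and $\xi_\al=\la$, and let $t\to\infty$ through values for which $c_0\hat f(\la)e^{-2it\la}$ is real. This gives
\[
\la|\hat f(\la)|\lesssim\|f\|_X\qquad(\la\ge1).
\]
For $0<\varrho\le\la/4$, test this inequality with
\[
\hat f(\xi)=\psi\Big(\frac{\xi-\la}\varrho\Big)+\psi\Big(\frac{\xi+\la}\varrho\Big).
\]
In case (1), the choice $\varrho=1$ gives $\la\lesssim\la^{s-1}$, so $s\ge2$. In case (2), the choice $\varrho=\la^{r+1-s}/4$ gives $\la\lesssim\la^{(s+r-1)/2}$, so $s+r\ge3$.

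Finally, in case (1), consider all $f$ with spectrum in $1\le|\xi|\le3$. We obtain $|\hat f(2)|\lesssim\|\hat f\|_{H^\sigma}$, which requires $\sigma>1/2$.
\end{proof}

\end{document}
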